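\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Multiscale Kolmogorov complexity and the entanglement of every free fermion eigenstate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the occupation-number eigenstates of translation-invariant free fermions on $N=L^d$ sites. Ma and Yang proposed that the Kolmogorov complexity of the occupation pattern scales like the entanglement entropy (EE). This fails in general, and we replace it by a relation that holds for every eigenstate. Let $K_r$ be the largest complexity, given the pattern, that can be produced by permuting momenta over at most $r$ steps. We prove that the EE of a regular region of size $\ell$ equals $\ell^{d-1}N^{-1}\sum_{m\le\ell}K_{L/m}$, up to constant factors that do not depend on the state. We also count the weakly entangled eigenstates, which gives asymptotically optimal bounds on the ordinary complexity. For $1\ll\ell\ll L$, there are $2^{N[s+o(1)]}$ eigenstates with EE per site at most $s$. At a fixed subsystem fraction $f$ and for $1\ll S\ll N$, there are $(N/S)^{[1+o(1)]S/H(f)}$ eigenstates with EE at most $S$, where $H$ is the binary entropy.
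\end{abstract}

\maketitle

\section{Introduction}

Small parts of an isolated quantum system can look thermal even when the whole is in a pure state. This is usually measured by the entanglement entropy (EE), which depends on a cut as well as on the state. Kolmogorov complexity offers an entropy that belongs to an individual state~\cite{Zurek,LV}. Ma and Yang~\cite{MY} compared the two for free fermions, whose eigenstates are labeled by binary strings of momentum occupation numbers. They argued that both quantities scale as $L^{d-1}\log L$ in the ground state and as $L^d$ in a typical eigenstate. They also noted that strings of subextensive complexity are exponentially rare, and concluded that these strings label nonthermal states.

That comparison leaves three gaps. It treats only two families of eigenstates. Its estimate for the ground state comes from one particular encoding, so it is only an upper bound on the complexity. Finally, it counts states of low complexity, which does not tell us how many states have low EE.

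The EE itself is well understood for several families of states. These include regular Fermi seas~\cite{Wolf,GK,LSS}, block and periodic patterns~\cite{Alba,Zhang}, states with a few quasiparticles~\cite{CDDS}, and typical states~\cite{LaiYang,Vidmar}. For a general Fermi sea, the standard estimate is $4V\le S\le O(\log\ell)\,V$, where $V$ is the particle number variance in a region of size $\ell$~\cite{FHM,Wolf,GK}. Recent work gives refined spectral and trace estimates under geometric assumptions on the Fermi sea~\cite{KL,HIM}. A general excited state satisfies no such assumption, and $V$ does not determine the order of its EE. As for counting, an exponential bound is known for the fraction of eigenstates in which a fixed local observable is nonthermal~\cite{Mori}.

In this paper, we prove three results in arbitrary dimension. First, a complexity averaged over momentum resolutions gives the EE of \emph{every} eigenstate up to constant factors [Eq.~\eqref{eq:main}]. Second, for small subsystems the entropy and complexity densities agree, with coefficient one, at all but a bounded number of scales [Eq.~\eqref{eq:sandwich}]. This yields the exact exponent for the fraction of eigenstates with an entropy deficit [Eq.~\eqref{eq:rate}]. Third, at a finite subsystem fraction we find the largest complexity that a given subextensive EE allows, including its leading coefficient [Eq.~\eqref{eq:finite}].

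\section{Kolmogorov complexity at finite resolution}

Sites $u$ and momenta $2\pi k/L$ are both labeled by $\mathbb Z_L^d$, and $N=L^d$. Distances $|\cdot|$ are taken in the periodic maximum norm. An occupation pattern is a string $x=(x_k)\in\{0,1\}^N$. Logarithms have base two, and $H(p)=-p\log p-(1-p)\log(1-p)$. We write $a\lesssim b$ if $a\le cb$, where $c$ depends only on $d$, the universal machine, and a shape parameter $\kappa$ defined later. If also $b\lesssim a$, we write $a\asymp b$.

The complexity $C(x|z)$ is the length of the shortest program that prints $x$ given $z$. We abbreviate $C(x|L)$ to $C(x)$. Only two standard facts are needed~\cite{LV}. Any set of $M$ strings has a member with $C(\cdot|z)\ge\lfloor\log M\rfloor$. If the set can be enumerated given $z$, all its members have $C(\cdot|z)\le\log M+O(1)$.

Let $\mathcal R_r(x)$ be the set of patterns $x\circ\pi$, where $\pi$ is a permutation with $|\pi(k)-k|\le r$ for all $k$. We define
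\begin{equation}
K_r(x)=\max_{y\in\mathcal R_r(x)}C(y|x,r).
\end{equation}
A noninteger subscript is always rounded down. Thus $K_r$ is the amount of information that can be hidden in $x$ below the resolution $r$. A similar maximum over Hamming balls was studied in Ref.~\cite{BFNV}. With $W_r=\log|\mathcal R_r(x)|$, the two facts give
\begin{equation}\label{eq:KW}
\lfloor W_r\rfloor\le K_r\le W_r+O(1).
\end{equation}
If $x$ is not constant and $r\ge1$, then $W_r\ge1$ and so $K_r\asymp W_r$. Clearly $W_r$ is nondecreasing in $r$.

We next compare $W_r$ with a coarse-grained entropy. For $1\le r\le L$, let $p_r(k)$ be the filling of the cube $Q_r(k)=k+\{0,\dots,r-1\}^d$, and set
\begin{equation}
E_r=\sum_k H\big(p_r(k)\big).
\end{equation}
We will use the function $\bar H(t)=H(\min\{t,1/2\})$, which is nondecreasing, concave and subadditive. It obeys $|H(p)-H(p')|\le\bar H(|p-p'|)$. Also $\bar H(at)\lesssim\sqrt a\,H(t)$ for $a\lesssim1$ and $t\le1/2$, because $t\log(1/t)\le H(t)\le t\log(e/t)$.

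\emph{Smoothing estimate.} Let $2\le r\le L$, and let $\mu$ be a probability distribution on $\mathbb Z_L^d$ with
\begin{equation}\label{eq:decay}
\mu(j)\lesssim r^{-d}(1+|j|/r)^{-3d-2}.
\end{equation}
We claim that $x^\mu_k=\sum_j\mu(j)x_{k+j}$ satisfies
\begin{equation}\label{eq:smooth}
\sum_kH(x^\mu_k)\lesssim E_r .
\end{equation}
To prove this, assign to each cube $Q_r(k)$ a majority value, and let $\eta(k)\le1/2$ be its minority fraction. Two cubes displaced by $t=\lfloor r/2\rfloor$ along an axis share at least half of their sites. If their majorities differ, each shared site is in the minority of one of them. Their minority fractions then add to at least $1/2$.

For $z\in\mathbb Z^d$, choose a shortest nearest-neighbor path $\gamma(z)$ from $0$ to $z$. By the last remark, the fraction of $Q_r(k+tz)$ that disagrees with the majority of $Q_r(k)$ is at most $2\sum_{z'\in\gamma(z)}\eta(k+tz')$. Each $j$ lies in a cube $Q_r(tz)$ with $1+|z|\lesssim1+|j|/r$, and $|z'|\le|z|$ on $\gamma(z)$. By Eq.~\eqref{eq:decay}, the $\mu$-probability that $x_{k+j}$ disagrees with the majority of $Q_r(k)$ is therefore at most a constant times
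\begin{equation*}
\sum_{z'\in\mathbb Z^d}(1+|z'|)^{-2d-2}\,\eta(k+tz').
\end{equation*}
Applying $\bar H$, we obtain
\begin{equation*}
H(x^\mu_k)\lesssim\sum_{z'\in\mathbb Z^d}(1+|z'|)^{-d-1}H\big(p_r(k+tz')\big).
\end{equation*}
The sum over $k$ gives Eq.~\eqref{eq:smooth}. Taking $\mu$ uniform on a cube shows that $E_r\asymp E_{r'}$ whenever $r\asymp r'$ and both lie in $[2,L]$.

\emph{Comparison with $W_r$.} We now show that
\begin{equation}\label{eq:WE}
W_r\asymp E_r\qquad(2\le r\le L).
\end{equation}
Pack the torus with $\lfloor L/r\rfloor^d$ disjoint cubes of side $r$. All rearrangements inside these cubes belong to $\mathcal R_r(x)$, and $\log\binom Mn\gtrsim MH(n/M)$ for all $0\le n\le M$. Averaging over translations of the packing gives $W_r\gtrsim E_r$.

Conversely, cover the torus by $\lceil L/r\rceil^d$ cubes $Q$ of side $r$. Let $Q^*$ be the cube of side $r'=\min\{3r,L\}$ that contains the $r$-neighborhood of $Q$. A pattern $y\in\mathcal R_r(x)$ has no more ones, and no more zeros, in $Q$ than $x$ has in $Q^*$. Its restriction to $Q$ therefore extends to a pattern on $Q^*$ with the same filling $p$ as $x$. This leaves at most $2^{|Q^*|H(p)}$ possible restrictions. Averaging over translations of the cover gives $W_r\lesssim E_{r'}\lesssim E_r$.

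\section{Entanglement entropy in one dimension}

We consider a single band of spinless fermions. As in Ref.~\cite{MY}, an eigenstate means a Slater determinant of plane waves $|k\rangle$. Let $X=\sum_kx_k|k\rangle\langle k|$, let $P$ project onto a set of sites $A$, and put $f=|A|/N$. In any dimension, the EE is~\cite{Peschel}
\begin{equation}\label{eq:EE}
S_A(x)=\tr H(\Gamma)=\tr H(XPX),
\end{equation}
where $\Gamma=PXP$ acts on the sites of $A$. Its entries are $G(u-u')$, with $G(u)=N^{-1}\sum_kx_ke^{2\pi ik\cdot u/L}$.

Take $d=1$ and an interval of length $\ell\le L/2$. Two known examples show that $C(x)$ and $S_A$ can differ in either direction. For even $L$, the pattern $1010\cdots10$ has $C(x)=O(1)$. However, $G(u)=0$ for $0<|u|<L/2$, so $\Gamma=1/2$ and $S_A=\ell$~\cite{Alba,Zhang}. This state is atypical in the sense of Ref.~\cite{MY}, yet the interval is exactly at infinite temperature. In contrast, a single fermion has $S_A=H(f)\le1$, while its momentum can take $\log N$ bits to specify.

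The relation that holds for all nonconstant patterns is
\begin{equation}\label{eq:1d}
S_A(x)\asymp\frac1L\sum_{m=1}^{\ell}K_{L/m}(x).
\end{equation}
It is the case $d=1$ of the result proved in the next section. The alternating pattern and typical patterns have $K_r\asymp N$ at every resolution, which gives $S_A\asymp\ell$. A single fermion has $K_r\asymp\log r$, which gives $S_A\asymp f\log(1/f)$. In a Fermi sea, only momenta within $r$ of a Fermi point can change. Hence $K_r\asymp r$, and the harmonic sum gives $S_A\asymp\log\ell$.

\section{Entanglement entropy in arbitrary dimensions}

We call $A$ \emph{regular}, of size $\ell\le L/2$, if it lies in a cube of side $\ell$, contains at least $\ell^d/\kappa$ sites, and has at most $\kappa t\ell^{d-1}$ sites within distance $t$ of its complement for each $t\ge1$. Cubes and balls are regular with $\kappa$ depending only on $d$.

Our main result is that, for every $L$, every regular region $A$ and every nonconstant pattern $x$,
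\begin{equation}\label{eq:main}
S_A(x)\asymp\frac{\ell^{d-1}}{N}\sum_{m=1}^{\ell}K_{L/m}(x).
\end{equation}
The two constant patterns have $S_A=0$. Since $W_r$ is monotone, all regular regions with $\ell\asymp L$ have EE comparable to
\begin{equation}\label{eq:intrinsic}
\mathcal K(x)=\frac1L\sum_{m\le L/2}K_{L/m}(x),
\end{equation}
which makes no reference to a cut.

For a cubic or spherical Fermi sea at fixed filling, the momenta that can be rearranged form a shell of thickness $r$. Thus $K_r\asymp rL^{d-1}$ and $S_A\asymp\ell^{d-1}\log\ell$. Each octave of resolution contributes one area term.

For $d\ge2$, this logarithm cannot be attributed to the cost of labeling points of the Fermi surface, as suggested in Ref.~\cite{MY}. A cubic Fermi sea has $C(x)=O(\log L)$. More generally, suppose that the momenta adjacent to the Fermi surface form a bounded number of connected sets of total size $O(L^{d-1})$. A walk around a spanning tree of each set lists them, with their occupations, using $O(1)$ bits per step. Hence $C(x)=O(L^{d-1})$.

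We turn to the proof. A primed sum runs over powers of two. By Eqs.~\eqref{eq:KW} and \eqref{eq:WE} and the monotonicity of $W_r$, Eq.~\eqref{eq:main} is equivalent to
\begin{equation}\label{eq:dyadic}
S_A\asymp\frac{\ell^{d-1}}N\sideset{}{'}\sum_{m\le\ell}mE_{L/m}.
\end{equation}

\emph{Upper bound.} We use the Berezin--Lieb concavity argument~\cite{BL}, with wave packets that shrink near the boundary of $A$ as in Ref.~\cite{Israel}. Fix a smooth function $g$ that is positive on $(0,1)$ and zero elsewhere. Let $w_m(u)\propto\prod_ig[(u_i+\frac12)/m]$, normalized by $\sum_uw_m(u)^2=1$, and define unit vectors
\begin{equation}
\psi_{mvk}(u)=w_m(u-v)\,e^{2\pi ik\cdot u/L}.
\end{equation}
The distribution $\mu_m(j)=|\langle k+j|\psi_{mvk}\rangle|^2$ is independent of $v$ and $k$. The $n$th finite differences of $w_m$ are $O(m^{-d/2-n})$ for each fixed $n$. Repeated summation by parts therefore shows that $\mu_m$ satisfies Eq.~\eqref{eq:decay} with $r=\lfloor L/m\rfloor$.

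For $m=1,2,4,\dots\le\ell$, let $A_m$ consist of the sites of $A$ whose distance to the complement lies in $[m,2m)$. These sets cover $A$. Let $T_m$ be the set of $v$ for which $Q_m(v)$ meets $A_m$. Every such cube lies in $A$, and $v$ is within $3m$ of the complement. Hence $|T_m|\le3\kappa m\ell^{d-1}$.

The operator $N^{-1}\sum_k|\psi_{mvk}\rangle\langle\psi_{mvk}|$ is multiplication by $w_m(u-v)^2$. Its sum over $v\in T_m$ equals one on $A_m$, so the further sum over $m$ is at least the identity on $A$. Since $H(\Gamma)\ge0$, Jensen's inequality gives
\begin{align}
S_A&\le\frac1N\sideset{}{'}\sum_{m\le\ell}\sum_{v\in T_m}\sum_k\langle\psi_{mvk}|H(\Gamma)|\psi_{mvk}\rangle\nonumber\\
&\le\frac1N\sideset{}{'}\sum_{m\le\ell}|T_m|\sum_kH(x^{\mu_m}_k).
\end{align}
Equation~\eqref{eq:smooth} now gives the upper bound in Eq.~\eqref{eq:dyadic}.

\emph{Superadditivity in momentum space.} Define $\Phi$ by $\Phi(p(1-p))=H(p)$, with $\Phi(v)=1$ for $v\ge1/4$. For a set $Q$ of momenta, let
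\begin{equation}
v_Q=\sum_{k,k'\in Q}x_k(1-x_{k'})\,|\langle k|P|k'\rangle|^2 .
\end{equation}
We claim that for any family of disjoint sets $Q$,
\begin{equation}\label{eq:super}
S_A\ge\sum_Q\Phi(v_Q).
\end{equation}
Writing $\sigma=1/(2\cosh\theta)$, one finds
\begin{equation*}
\Phi'(\sigma^2)=\frac{2}{\ln2}\frac{\theta}{\tanh\theta},\qquad
\frac{d\Phi(\sigma^2)}{d\sigma}=\frac{2}{\ln2}\frac{\theta}{\sinh\theta}.
\end{equation*}
Thus $\Phi$ is concave and subadditive, whereas $\Phi(\sigma^2)$ is increasing and convex in $\sigma\in[0,1/2]$. The latter is the convexity used by Wootters for the concurrence~\cite{Wootters}.

The matrix $B=XP(1-X)$ satisfies $BB^\dagger=XPX-(XPX)^2$. Hence $S_A=\sum_i\Phi(\sigma_i^2)$, where $\sigma_i\le1/2$ are its singular values. Now keep only the diagonal blocks of $B$ indexed by the sets $Q$. The new singular values are weakly majorized by the old ones, so the sum of an increasing convex function of them cannot grow~\cite{Bhatia}. In block $Q$ their squares add to $v_Q$. Subadditivity of $\Phi$ then proves Eq.~\eqref{eq:super}.

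\emph{Lower bound at the finest scale.} Let $r_0$ be the largest power of two not exceeding $\max\{1,L/(3d\ell)\}$, so that $r_0\asymp L/\ell$. We claim that
\begin{equation}\label{eq:finest}
E_{r_0}/r_0\lesssim(L/\ell)^{d-1}S_A .
\end{equation}
If $r_0=1$, then $E_{r_0}=0$. Otherwise, take $k,k'$ in a cube $Q$ of side $r_0$ and filling $p$. The phases in $\langle k|P|k'\rangle=N^{-1}\sum_{u\in A}e^{2\pi i(k'-k)\cdot u/L}$ lie within $\pi/3$ of a common value. Hence $|\langle k|P|k'\rangle|\ge f/2$, and
\begin{equation*}
v_Q\ge\tfrac14(fr_0^d)^2\,p(1-p)\gtrsim p(1-p).
\end{equation*}
By concavity, $\Phi(v_Q)\gtrsim H(p)$. Apply Eq.~\eqref{eq:super} to a packing by such cubes and average over its translations. This gives $S_A\gtrsim E_{r_0}/r_0^d$, which is Eq.~\eqref{eq:finest}.

\emph{Lower bound at coarser scales.} We start from the variance bound~\cite{FHM,Wolf,GK}, which follows from $H(p)\ge4p(1-p)$:
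\begin{equation*}
S_A\ge4\tr\Gamma(1-\Gamma)=4\sum_u|G(u)|^2\,|A\setminus(A-u)|.
\end{equation*}
For $u\neq0$, a progression with step $u$ has at most $\lceil\ell/|u|\rceil$ consecutive terms in $A$. Here we used $\ell,|u|\le L/2$, so that one step cannot wrap around the torus and reenter $A$. Counting the last terms of such runs gives $|A\setminus(A-u)|\ge|A|/\lceil\ell/|u|\rceil$. Therefore,
\begin{equation}\label{eq:var}
S_A\gtrsim\ell^{d-1}\sum_u|G(u)|^2\min\{|u|,\ell\}.
\end{equation}

Let $V_r=\sum_kp_r(k)[1-p_r(k)]$, and let $\chi_r(u)$ be the average of $e^{2\pi ij\cdot u/L}$ over $j\in Q_r(0)$. Since $\sum_kp_r(k)=\sum_kx_k^2$, Parseval's identity gives
\begin{equation*}
V_r=N\sum_u|G(u)|^2\big(1-|\chi_r(u)|^2\big).
\end{equation*}
We have $1-|\chi_r(u)|^2\lesssim\min\{1,r^2|u|^2/L^2\}$. Dividing this by $r$ and summing over powers of two $r\ge r_0$ gives at most a constant times $\min\{|u|,\ell\}/L$. By Eq.~\eqref{eq:var},
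\begin{equation}\label{eq:Vsum}
\sideset{}{'}\sum_{r_0\le r\le L}V_r/r\lesssim(L/\ell)^{d-1}S_A .
\end{equation}

It remains to pass from $V_r$ to $E_r$. Split a cube of side $2r\le L$ and filling $p$ into $2^d$ cubes with fillings $p_i$. The difference between $H(p)$ and the mean of $H(p_i)$ is the mean binary relative entropy of $p_i$ with respect to $p$. Each relative entropy is at most $(p_i-p)^2/[p(1-p)\ln2]$. Moreover, $|p_i-p|\le2^d\min\{p,1-p\}$. Summing over all cubes gives
\begin{equation}
E_{2r}\le E_r+cV_{2r}.
\end{equation}
Divide by $2r$ and sum. The quantity $Z=\sum'_{r_0\le r\le L}E_r/r$ then satisfies
\begin{equation*}
Z\le\frac{E_{r_0}}{r_0}+\frac Z2+c\sideset{}{'}\sum_{r_0\le r\le L}\frac{V_r}r .
\end{equation*}
Equations~\eqref{eq:finest} and \eqref{eq:Vsum} give $Z\lesssim(L/\ell)^{d-1}S_A$.

Finally, round each $L/m$ in Eq.~\eqref{eq:dyadic} down to a power of two $r$. These values of $r$ are distinct and at least $\max\{2,r_0\}$, and $mE_{L/m}\lesssim LE_r/r$. The right side of Eq.~\eqref{eq:dyadic} is thus at most a constant times $(\ell/L)^{d-1}Z\lesssim S_A$. This completes the proof of Eq.~\eqref{eq:main}.

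\section{Counting typical and atypical eigenstates}

From now on, $A$ is a cube of side $\ell\le L/2$, and $\Omega(S)$ is the number of patterns with $S_A\le S$. Since $S_A(y)$ can be computed to any accuracy, the patterns with $S_A(y)$ strictly below a rational threshold can be enumerated. Bounds on $\log\Omega$ therefore give bounds on $C(x)$. The only extra cost is $O(\log N)$ bits for $\ell$ and the threshold, which we take to be a multiple of $f$.

\emph{Complexity forces entanglement.} For all $L$, $\ell$ and $S\ge0$, we will show that
\begin{equation}\label{eq:count}
\log\Omega(S)\le S/f+2^d|A|\log(9/f).
\end{equation}
Because $|A|\log(1/f)\gtrsim\log N$, every eigenstate then obeys
\begin{equation}\label{eq:density}
\frac{C(x)}N\le\frac{S_A(x)}{|A|}+O\Big(f\log\frac1f\Big).
\end{equation}

The unit vectors $|\phi_k\rangle=P|k\rangle/\sqrt f$ satisfy $f\sum_k|\phi_k\rangle\langle\phi_k|=1$ on $A$, and $\Gamma=f\sum_kx_k|\phi_k\rangle\langle\phi_k|$. Put
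\begin{equation*}
q_k=\langle\phi_k|\Gamma|\phi_k\rangle=\sum_jF(j)\,x_{k+j},
\end{equation*}
where $F(j)=|\langle k|P|k+j\rangle|^2/f$ is the Fej\'er probability kernel. By Jensen's inequality,
\begin{equation*}
\tr\Gamma\log\Gamma=f\sum_kx_k\langle\phi_k|\log\Gamma|\phi_k\rangle\le f\sum_kx_k\log q_k .
\end{equation*}
The same argument applies to $1-\Gamma$. Adding the two gives
\begin{equation}\label{eq:code}
\prod_kq_k^{\,x_k}(1-q_k)^{1-x_k}\ge2^{-S_A/f}.
\end{equation}
In other words, once $q$ is known, $x$ has a code of length about $S_A/f$.

The function $q$ is a real trigonometric polynomial with frequencies in $A-A$. These form a space of dimension $D\le(2\ell)^d$. Among its elements with values in $[0,1]$, choose a maximal set separated by more than $f$ in the supremum norm. Comparing volumes of balls shows that this set has at most $(3/f)^D$ members.

To each member $q'$, associate the product distribution in which momentum $k$ is occupied with probability $(q'_k+f)/(1+2f)$. Any pattern with $S_A\le S$ has its $q$ within $f$ of some $q'$. By Eq.~\eqref{eq:code}, its probability under that distribution is at least $(1+2f)^{-N}2^{-S/f}\ge e^{-2|A|}2^{-S/f}$. Hence $\Omega(S)\le(3/f)^De^{2|A|}2^{S/f}$, which implies Eq.~\eqref{eq:count}.

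\emph{Equality of densities.} For every pattern and every integer $2\le r\le L$, put $\tau=r\ell/L$. Then
\begin{equation}\label{eq:sandwich}
-c\,\tau^{1/3}\le\frac{S_A(x)}{|A|}-\frac{K_r(x)}N\le c\,\tau^{-1/3}.
\end{equation}
This is a finite-size form of the coarse graining in Refs.~\cite{Alba,LaiYang}, and it does not assume a limiting occupation profile. Both densities are bounded. It therefore suffices to prove the left inequality for $\tau\le1$ and the right one for $\tau\ge1$.

If $|k-k'|\le r$, the projectors onto $\phi_k$ and $\phi_{k'}$ differ by at most $2\pi d\tau$ in trace norm. For $y\in\mathcal R_r(x)$, it follows that $\|\Gamma(y)-\Gamma(x)\|_1\le2\pi d\tau|A|$. The trace norm bounds the sum of the absolute differences of the ordered eigenvalues~\cite{Bhatia}. By concavity of $\bar H$,
\begin{equation*}
|S_A(y)-S_A(x)|\le|A|\,\bar H(2\pi d\tau).
\end{equation*}
Applying Eq.~\eqref{eq:density} to $y$ and using $f\le\tau$ proves the left inequality.

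For the right inequality, expand $\tr H(\Gamma)$ in the vectors $\phi_k$. Jensen's inequality gives $S_A/f\le\sum_kH(q_k)$. Partition the momenta into boxes $Q$ with sides in $[r/3,r]$ and fillings $p_Q$. The kernel $F$ is a product of one-dimensional probability kernels bounded by $L/(4\ell j_i^2)$. Its weight on $|j|>r\tau^{-1/2}$ is thus $O(\tau^{-1/2})$. The fraction of momenta within $r\tau^{-1/2}$ of another box is also $O(\tau^{-1/2})$. Since $F$ is symmetric, pairs inside a box cancel in $\sum_{k\in Q}(q_k-x_k)$, and
\begin{equation*}
\sum_Q\Big|\sum_{k\in Q}(q_k-x_k)\Big|\lesssim N\tau^{-1/2}.
\end{equation*}
Concavity of $H$ and $\bar H$ now gives
\begin{equation*}
S_A/f\le\sum_Q|Q|H(p_Q)+N\bar H(c\tau^{-1/2}).
\end{equation*}
Each box has at least $2^{|Q|H(p_Q)}/(|Q|+1)$ rearrangements, and $|Q|\gtrsim\tau$. The sum is therefore at most $W_r+O(N\tau^{-1/3})$. With Eq.~\eqref{eq:KW}, this proves Eq.~\eqref{eq:sandwich}.

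As a consequence, for every eigenstate and $0<\epsilon<1/2$,
\begin{equation}\label{eq:most}
\big|S_A/|A|-K_{L/\ell}/N\big|\lesssim\epsilon
\end{equation}
for all powers of two $\ell\le L/2$, with at most $O[\epsilon^{-1}\log(1/\epsilon)]$ exceptions. To see this, take a power of two $b\asymp\epsilon^{-3}$ and discard the $O(\log b)$ values of $\ell$ outside $[b,L/(2b)]$. For the others, both densities lie within $O(\epsilon)$ of the interval from $W_{L/(b\ell)}/N$ to $W_{bL/\ell}/N$. Since $W_r/N$ is monotone and lies in $[0,1]$, the lengths of these intervals add to at most $2\log b$. At most $2\epsilon^{-1}\log b$ of them exceed $\epsilon$.

\emph{Exact exponent for small subsystems.} Fix the particle number $n$, with $n/N\to\alpha\in(0,1)$. Let $\ell\to\infty$ and $\ell/L\to0$ at any rates. For $0<s\le H(\alpha)$, the fraction of the $\binom Nn$ eigenstates with $S_A\le s|A|$ is
\begin{equation}\label{eq:rate}
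2^{-N[H(\alpha)-s+o(1)]}.
\end{equation}
The upper bound follows from Eq.~\eqref{eq:count}.

For the lower bound, order the momenta lexicographically and fix $0<\beta<s/H(\alpha)$. Place $\lfloor\alpha\beta N\rfloor$ fermions arbitrarily in the first $\lfloor\beta N\rfloor$ momenta. Place the remaining fermions consecutively after them. This produces $2^{\beta H(\alpha)N+o(N)}$ patterns.

Take $r=\lfloor L/\sqrt\ell\rfloor$. For each of these patterns, an allowed permutation can alter only the first segment and $O(rL^{d-1})=o(N)$ further momenta. It also conserves $n$, so $K_r\le\beta H(\alpha)N+o(N)$ uniformly. Since $\tau\to\infty$, Eq.~\eqref{eq:sandwich} gives $S_A\le s|A|$ for all these patterns when $L$ is large. Letting $\beta\to s/H(\alpha)$ proves Eq.~\eqref{eq:rate}. In particular, the coefficient of $S_A/|A|$ in Eq.~\eqref{eq:density} cannot be lowered.

\emph{Finite subsystem fraction.} Now let $\ell/L\to\lambda\in(0,1/2]$, so that $f\to f_0=\lambda^d$. If $S\to\infty$ and $S/N\to0$, then
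\begin{equation}\label{eq:finite}
\max_{x:\,S_A(x)\le S}C(x)\sim\log\Omega(S)\sim\frac{S}{H(f_0)}\log\frac NS ,
\end{equation}
where $\sim$ means that the ratio tends to one. The right side is much larger than $\log N$, so it suffices to prove the statement about $\Omega$.

Adding one fermion raises $S_A$ by at most $H(f)$. Indeed, $XPX$ gains a row and a column with diagonal entry $f$. Deleting their off-diagonal entries can only increase the trace of the concave function $H$. Thus every pattern with $M=\lfloor S/H(f)\rfloor$ fermions has $S_A\le S$. There are at least $(N/M)^M$ of these, which proves the lower bound.

For the upper bound, call $k$ a \emph{boundary point} if one of its nearest neighbors has the opposite occupation. We first show that each small $\epsilon>0$ admits a radius $R$ with the following property. For all large $L$, every pattern, and every cube $Q$ of radius $R$ centered on a boundary point,
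\begin{equation}\label{eq:local}
v_Q\ge f_0(1-f_0)-\epsilon .
\end{equation}

Suppose not. Take counterexamples with $R\to\infty$ and $L\ge3R$, centered at the origin. A subsequence converges pointwise to a nonconstant pattern $y$ on $\mathbb Z^d$. Meanwhile, $|\langle k|P|k+j\rangle|^2$ converges to
\begin{equation*}
\omega(j)=\prod_{i=1}^d\Big(\frac{\sin\pi\lambda j_i}{\pi j_i}\Big)^2,
\end{equation*}
where a factor with $j_i=0$ equals $\lambda^2$. Fatou's lemma gives
\begin{equation}\label{eq:fatou}
\sum_{k,j}y_k(1-y_{k+j})\,\omega(j)\le f_0(1-f_0)-\epsilon .
\end{equation}
Since $\omega$ is positive on unit vectors, $y$ has finitely many boundary points. For $d\ge2$, it is then constant outside a finite set. This also holds for $d=1$, because unequal tails would contribute at least $\sum_{j>0}j\,\omega(j)=\infty$.

Choose a point where $y$ differs from its value at infinity. For each $j\ne0$, the progression with step $j$ through this point contains a one followed by a zero. The left side of Eq.~\eqref{eq:fatou} is therefore at least $\sum_{j\ne0}\omega(j)$, which equals $f_0-f_0^2$ by Parseval's identity. This contradiction proves Eq.~\eqref{eq:local}.

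Given a nonconstant $x$ with $S_A\le S$, choose a maximal set of boundary points at mutual distances greater than $2R$. The cubes of radius $R$ around them are disjoint. By Eqs.~\eqref{eq:super} and \eqref{eq:local}, their number is at most
\begin{equation*}
M_0=\big\lfloor S/\Phi\big(f_0(1-f_0)-\epsilon\big)\big\rfloor .
\end{equation*}
By maximality, the cubes of radius $2R+1$ around the chosen points contain every neighboring pair with unequal occupations. The centers and contents of these cubes therefore determine $x$. Hence
\begin{equation*}
\log\Omega(S)\le M_0\log\frac{eN}{M_0}+(4R+3)^dM_0+2 .
\end{equation*}
The first term dominates because $N/S\to\infty$. Letting $\epsilon\to0$ proves Eq.~\eqref{eq:finite}.

The same formula holds at fixed filling $\alpha\in(0,1)$, provided that $S/(L^{d-1}\log L)\to\infty$. For the lower bound, first fill the initial $n-M$ momenta in lexicographic order. This pattern has $K_r\lesssim rL^{d-1}$, so its EE is $o(S)$ by Eq.~\eqref{eq:main}. Then add $M=[1-o(1)]S/H(f_0)$ fermions at arbitrary empty momenta.

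Equation~\eqref{eq:finite} shows that $S_A=o(N)$ forces $C(x)=o(N)$. Every sequence of eigenstates that is typical in the sense of Ref.~\cite{MY} therefore obeys a volume law.

\section{Conclusion and discussion}

We have shown that a complexity defined from the occupation pattern alone determines the order of the EE of every free fermion eigenstate. The volume law, the logarithmically enhanced area law, and all intermediate behaviors follow from the single relation~\eqref{eq:main}. Its sum over scales is analogous to the Besov norms that control the singular values of Hankel operators~\cite{Peller}. By Eq.~\eqref{eq:KW}, each $K_r$ is also a Boltzmann entropy up to an additive constant, in keeping with Zurek's link between algorithmic and physical entropy~\cite{Zurek}.

For the ordinary complexity, one direction of the correspondence in Ref.~\cite{MY} survives. High complexity forces high entanglement, as quantified by the sharp bounds~\eqref{eq:density} and \eqref{eq:finite}. Low complexity is compatible even with maximal entanglement.

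We have not optimized the constants in Eq.~\eqref{eq:main}. Nor have we found the counting exponent when the subsystem fraction and the entropy density both stay positive. Our proofs use the Slater determinant form of the states, so they do not cover superpositions within degenerate levels or interacting systems. It would be interesting to know whether Eq.~\eqref{eq:main} extends to integrable models, with Bethe quantum numbers in place of momenta.

\end{document}
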